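\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lema}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\Diff}{\operatorname{Diff}^1(M)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\title{Volume expansion on generic Lyapunov stable homoclinic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $C^1$-generic diffeomorphisms in any dimension. We prove that, on a Lyapunov stable homoclinic class other than a sink, every ergodic measure expands volume along the last bundle of the finest dominated splitting of its support. The same holds on the $\omega$-limit set of every point outside the closure of the basins of sinks. Both facts follow from a new connecting lemma, which creates a sink near a given measure and sends a given orbit into its basin.
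\end{abstract}

\maketitle

\section{Introduction}

The attracting pieces of a $C^1$-generic diffeomorphism are its Lyapunov stable chain recurrence classes: a generic orbit converges to one of them \cite{BC,MP}. Such a class is expected to be a sink or to expand in some direction. For isolated classes this is known. If volume is not expanded along the strongest bundle, a perturbation creates a sink near the class, and isolation gives a contradiction \cite{BDP,ABC}.

For a non isolated class the sink can still be created, but nothing forces the orbits of the class to fall into it. For this reason the known results rely on extra structure. Potrie and Sambarino \cite{PS} proved that a one dimensional extremal bundle is expanded when the class has interior, answering a case of a question of \cite{ABD}. Potrie \cite{Po} extended this to Lyapunov stable homoclinic classes, and obtained a dominated splitting when the class contains a dissipative periodic point. Much more is known far from tangencies \cite{CSY}. These arguments work with periodic orbits inside the class. It is a conjecture of Bonatti \cite{B} that such orbits approximate all ergodic measures of the class, and the recent description of Lyapunov spectra in \cite{DGWY} still needs isolation to go beyond the periodic spectrum.

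Here we treat arbitrary ergodic measures, with no assumption on dimension, domination, isolation or tangencies.

\subsection{Definitions and statement of results}

Let $M$ be a closed Riemannian manifold of dimension $d$. A property is \emph{generic} if it holds on a residual subset of $\Diff$. We write $\B(f)$ for the union of the basins of the hyperbolic sinks of $f$. A compact invariant set is \emph{Lyapunov stable} if it has a basis of forward invariant neighborhoods.

An invariant splitting $E\oplus F$ over an invariant set is \emph{dominated} if, for some $m\ge1$, we have $|Df^mu|\le\frac12|Df^mv|$ for all unit vectors $u\in E(x)$, $v\in F(x)$. Every compact invariant set has a finest dominated splitting, possibly with a single bundle \cite[Appendix B]{BDV}. Its \emph{last} bundle is the one that dominates the others. For an ergodic measure $\mu$, let $G_\mu$ be the last bundle over $\supp\mu$ and put
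\[
\chi(\mu)=\frac1{\dim G_\mu}\int\log|\det Df_{/G_\mu}|\,d\mu .
\]
This number is at most the largest Lyapunov exponent of $\mu$, with equality if $\mu$ is periodic.

\begin{teo}\label{main}
Let $f$ be generic and let $H$ be either
\begin{itemize}
\item[(a)] a Lyapunov stable homoclinic class which is not a sink, or
\item[(b)] the $\omega$-limit set of a point $x\notin\overline{\B(f)}$.
\end{itemize}
Then $\chi(\mu)>0$ for every ergodic measure $\mu$ supported on $H$. Moreover $\chi$ is bounded away from $0$ on the non periodic ones.
\end{teo}

Some hypothesis such as (a) or (b) is needed, since there are locally generic Lyapunov stable aperiodic classes on which all exponents vanish \cite{BD}. Theorem \ref{main} comes from the following perturbation result, valid for every diffeomorphism.

\begin{teo}\label{connect}
For every $f\in\Diff$ and every neighborhood $\U$ of $f$ there is $\chi_0>0$ with the following property. Let $\mu$ be a non periodic ergodic measure with $\chi(\mu)\le\chi_0$, and let $Q$ be a compact set such that
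\[
\mu(Q)=0,\qquad \supp\mu\subset\overline{\textstyle\bigcup_{n\ge0}f^n(Q)} .
\]
Then some $h\in\U$ coincides with $f$ near $Q$ and satisfies $\B(h)\cap Q\neq\emptyset$.
\end{teo}

We give two consequences of Theorem \ref{main}. The first describes the future of most orbits.

\begin{cor}
For generic $f$, every point $x$ in an open and dense subset of $M$ satisfies one of the following.
\begin{enumerate}
\item The orbit of $x$ converges to a sink.
\item Every ergodic measure on $\omega(x)$ has a positive exponent, and on every minimal subset of $\omega(x)$ the last bundle is uniformly volume expanding.
\end{enumerate}
\end{cor}

\begin{proof}
Take $x\notin\partial\B(f)$ and apply Theorem \ref{main}(b) if $x\notin\B(f)$. On a minimal set all ergodic measures have the same bundle $G_\mu$. A continuous function with positive integral for every invariant measure has uniformly positive Birkhoff sums of some fixed length.
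\end{proof}

The second extends the theorems of \cite{PS,Po} to two dimensional bundles, and to the aperiodic classes that attract generic points.

\begin{cor}
Let $f$ be generic. Let $H$ be a Lyapunov stable homoclinic class, or the $\omega$-limit set of a generic point, and assume that $H$ is not a sink. If the last bundle $F$ of $H$ has dimension $1$ or $2$, then $F$ is uniformly volume expanding and $H$ is not accumulated by sinks.
\end{cor}

\begin{proof}
Put $\psi=\log|\det Df_{/F}|$ and suppose that $\int\psi\,d\mu\le0$ for some ergodic $\mu$ on $H$. By Theorem \ref{main}, $G_\mu\ne F$. So $F$ splits over $\supp\mu$ into two dominated lines, and the exponent of the last one is positive. All other exponents are then negative.

By Theorems \ref{generic} and \ref{shadow} below, $H$ is the homoclinic class of a periodic orbit $\gamma$, and $\mu$ belongs to the closure $\mathcal P$ of the periodic measures homoclinically related to $\gamma$. Ergodic measures form a dense $G_\delta$ subset of $\mathcal P$. Using horseshoes one sees that the measures charging a given open subset of $H$ are open and dense in $\mathcal P$. Hence $\mu$ is a limit of ergodic measures $\nu$ with support $H$ (compare \cite{ABC}). These are non periodic and have $G_\nu=F$, so $\int\psi\,d\nu$ is positive and bounded away from $0$. This is a contradiction.

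Thus $F$ is uniformly volume expanding, and so is its extension to the invariant sets near $H$. By Lyapunov stability, a sink passing close to $H$ would be such a set.
\end{proof}

We do not prove Bonatti's conjecture. Nor do we prove that $F$ is volume expanding when $\dim F\ge3$; Theorem \ref{main} leaves open only the measures whose support splits $F$ further.

\subsection{Idea of the proof}

We close a long piece of a $\mu$-typical orbit into a periodic orbit $\gamma$ and make it a sink. Its basin is tiny, so the orbit coming from $Q$ has to be guided to it by jumps. A variant of Hayashi's lemma realizes such jumps without touching $\gamma$, provided each is small compared with the distance to $\gamma$.

By the lack of domination, jumps of this kind contract any displacement from a typical orbit. The difficulty is that $\gamma$ comes back close to itself, and its other strands can forbid the jumps. So the piece of orbit must be chosen carefully. Let $R(y)$ be the distance from $y$ to its closest return before a fixed time. A Pliss type argument shows that, for a definite proportion of points, $R$ decays only slowly along the future orbit; this leaves room for the jumps. A counting lemma shows that, for most points, a return at distance comparable to $R(y)$ can be closed. We choose a point with both properties.

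Finally, the orbit from $Q$ may be dragged by the closing perturbation itself. To handle this we measure $R$ in a special norm, for which the same region serves to close $\gamma$ and to capture any orbit that enters.

\section{Preliminary results}

\begin{teo}\label{generic}
A generic diffeomorphism $f$ has the following properties.
\begin{itemize}
\item[a1)] Its periodic orbits are hyperbolic.
\item[a2)] A chain recurrence class containing a periodic orbit is the homoclinic class of that orbit. For generic $x$, the set $\omega(x)$ is a Lyapunov stable chain recurrence class \cite{BC,MP}.
\item[a3)] If $x\notin\overline{\B(f)}$, then $x\notin\B(g)$ for all $g$ near $f$. If the unstable manifold of a periodic orbit misses $\B(f)$, then that of its continuation misses $\B(g)$ for all $g$ near $f$.
\end{itemize}
\end{teo}

For a3), note that it is an open condition on $g$ that $\B(g)$ meets a given open set, or the unstable manifold of a given continuation. Countably many such conditions suffice, and one removes their boundaries.

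\begin{teo}[{\cite[Proposition 1.4]{C}}]\label{shadow}
Let $\mu$ be a hyperbolic ergodic measure whose stable and unstable bundles form a dominated splitting. Then there are hyperbolic periodic orbits, homoclinically related to each other, which converge to $\supp\mu$ in the Hausdorff topology and whose measures converge to $\mu$.
\end{teo}

The next result refines \cite{BDP,BGV}. It is Theorem 2 of \cite{BB}, in the version for sequences of diffeomorphisms stated after it.

\begin{teo}[\cite{BB}]\label{mix}
Let $f_n\to f$, and let $\gamma_n$ be periodic orbits of $f_n$ whose periods tend to infinity. Assume that they converge to a compact set $K$ and that their measures converge to $\mu$. Then there are $g_n$ with $d_{C^1}(f_n,g_n)\to0$, equal to $f_n$ on $\gamma_n$ and outside any prescribed neighborhood of $\gamma_n$, such that the exponents of $\gamma_n$ for $g_n$ converge to the averages of the exponents of $\mu$ in the bundles of the finest dominated splitting of $K$.
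\end{teo}

We also use Franks' lemma \cite{Fr}: a small change of the derivative along a finite set is realized by a small perturbation, supported as close to that set as we wish.

Finally, recall a standard fact. If $S$ preserves a finite measure and $u\circ S-u$ is bounded above by an integrable function, then $u\circ S-u$ is integrable with zero integral. In particular $u\circ S^n=o(n)$ almost everywhere.

\section{Proof of the main theorem}

Fix $f$ and $\U$. After shrinking $\U$, take $\Lambda\ge3$ such that $e^\Lambda$ is a Lipschitz constant for $g^{\pm1}$, for all $g\in\U$.

We start with a form of Pugh's linear algebra lemma \cite{PR}. The argument is the scaling to isotropic position of \cite{Ba,Fo}.

Consider Euclidean norms $|v|_k^2=\langle S_k^{-1}v,v\rangle$ on $\mathbb R^d$, for $0\le k<N$. A non zero family of numbers $s_k\ge0$ is \emph{$\kappa$-balanced} if $\Sigma=\kappa\sum_ks_k^2S_k$ satisfies $s_k^2S_k\le\Sigma$ for all $k$. Positive multiples of such families, and sums of two of them with disjoint supports, are $\kappa$-balanced. Put
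\[
\|v\|^2=\langle\Sigma^{-1}v,v\rangle,\qquad T_k=\kappa\sum_{j\ge k}s_j^2S_j\Sigma^{-1}.
\]
The maps $T_k$ are self adjoint for $\|\cdot\|$, and $\id=T_0\ge\dots\ge T_N=0$.

\begin{lema}\label{scaling}
Every set of $n$ indices is the support of a $(d/n)$-balanced family. Every $\kappa$-balanced family satisfies
\begin{equation}\label{bal}
s_k\|v\|\le|v|_k,\qquad |(T_k-T_{k+1})v|_k\le\kappa s_k\|v\| .
\end{equation}
\end{lema}

\begin{proof}
The function $\log\det\sum e^{x_k}S_k-\frac dn\sum x_k$ is unchanged when a constant is added to all the $x_k$. It tends to $+\infty$ at infinity on $\{\sum x_k=0\}$, so it has a minimum. There, $s_k^2=e^{x_k}$ and $\kappa=d/n$ give $\operatorname{tr}(s_k^2S_k\Sigma^{-1})=1$, and hence $s_k^2S_k\le\Sigma$.

Inverting this inequality gives the first estimate. With $\xi=\Sigma^{-1}v$, the square of the left side of the second is $\kappa^2s_k^4\langle S_k\xi,\xi\rangle\le\kappa^2s_k^2\|v\|^2$.
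\end{proof}

The next lemma is a variant of Hayashi's connecting lemma \cite{H}, close to the perturbation boxes of \cite{BC}. Connections that preserve a given invariant set also appear in \cite{W}. We need it for arbitrary open sets and uniformly near $f$, so we give the proof.

\begin{lema}\label{hayashi}
There are $\ell\ge1$, $\theta\in(0,1)$, $r_0>0$ and a neighborhood $\V\subset\U$ of $f$ with the following property. Let $g\in\V$. Let $O$ be an open set whose components have diameter less than $r_0$, such that $O,\dots,g^{\ell-1}(O)$ are pairwise disjoint; call $\hat O$ their union. Let $z_0,\dots,z_m$ be a sequence with $z_0,z_m\notin\hat O$ and $z_{n+1}=g(z_n')$, where either $z_n'=z_n$, or
\[
z_n\in O\quad\text{and}\quad d(z_n,z_n')\le\theta\,d(z_n,M\setminus O).
\]
Then $z_m$ is in the forward orbit of $z_0$ for some $h\in\U$ which equals $g$ outside a compact subset of $\hat O$.
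\end{lema}

\begin{proof}
Call \emph{core} of a ball the concentric ball whose radius is $\lambda$ times as large. Choose $\lambda\in(0,1)$ and $\V$ so that, given $g\in\V$, disjoint small closed balls and two points in each core, there is a diffeomorphism $\phi$ supported in the balls, sending each first point to the second, with $g\circ\phi\in\U$.

Let $D=D(d)$ be the constant of the Whitney coverings below. Choose $\ell$ so that $\kappa=d/\ell$ satisfies $8\kappa(3/\lambda)^{2D}<1$. For $a\in M$, apply Lemma \ref{scaling} to the norms $|v|_t=|Df^t(a)v|$, $0\le t<\ell$. On a small exponential chart at $a$, each $g^t$ is $2$-bi-Lipschitz from $|\cdot|_t$ to the distance of $M$, for all $g$ near $f$. Fix finitely many such charts covering $M$. Shrink $\V$, and take $r_0$ small, so that each component of $O$ lies well inside one of them.

In each component take a Whitney family of $\|\cdot\|$-balls $B_i$. The radius $R_i$ is a tenth of the distance from the center to the complement, the balls $\frac12B_i$ cover the component, and each $3B_i$ meets at most $D$ of the $3B_j$. If $\theta$ is small, each pair $(z_n,z_n')$ with $z_n\in O$ lies in some $B_i$, which we assign to it. If two pairs $(z_n,z_n')$, $(z_p,z_p')$ with $n<p$ have the same ball, replace them by $(z_n,z_p')$ and delete the terms in between. So we may assume that each ball is assigned at most once.

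Now spread the jump $(z,z')$ in $B_i$ over $\ell$ iterates. The points $a_t=z'+T_t(z-z')$ lie in $2B_i$ and go from $z$ to $z'$. At the $t$-th iterate we jump from $w_i=g^t(a_t)$ to $g^t(a_{t+1})$. Put $\varrho_i=s_tR_i/2$. By \eqref{bal}, this jump has size at most $8\kappa\varrho_i$, and the open ball $B(w_i,\varrho_i)$ lies in $g^t(3B_i)$.

Fix $t$ and start with the closed balls of centers $w_i$ and radii $8\kappa\varrho_i/\lambda$. Whenever two balls meet, replace them by one, obtained by multiplying the larger radius by $3/\lambda$. Its core contains both. A ball made from $k$ original ones has some center $w_i$ and radius at most $8\kappa(3/\lambda)^k\varrho_i$. If $k\le2D$, it lies in $g^t(3B_i)$, and this forces $k\le D$. By induction $k\le D$ always holds. We end with disjoint balls in $\hat O$, and each step made from a point of $\hat O$ has its jump inside one of their cores.

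Consider the sequences from $z_0$ to $z_m$ whose steps $z\mapsto g(z')$ have either $z=z'$ outside all the balls, or $z,z'$ in a common core. We have just built one. A shortest one uses each ball at most once, so it is an orbit of some $h=g\circ\phi\in\U$.
\end{proof}

Fix these constants and put $\theta_1=\theta/100$. A \emph{$\delta$-path} over the orbit of $y$ is a sequence $u_n\in T_{f^n(y)}M$ with $u_{n+1}=Df(u_n')$ and $|u_n'-u_n|\le\delta|u_n|$. Fix $\delta\in(0,1)$ so small that every $\delta$-path satisfies
\begin{equation}\label{group}
|Df^{-\ell}u_{n+\ell}-u_n|\le\theta_1|u_n| .
\end{equation}
The following lemma uses Ma\~n\'e's way of exchanging non dominated directions, as developed in \cite{BV}.

\begin{lema}\label{steer}
Let $\mu$ be ergodic with $\chi(\mu)\le\delta/4$. For $\mu$-almost every $y$ there is $C$ such that every $v\in T_yM$ is the first term of a $\delta$-path with $|u_n|\le Ce^{-\delta n/2}|v|$ for all $n\ge 0$.
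\end{lema}

\begin{proof}
Put $\epsilon=\frac12\log(1+\delta^2)$. We first claim that there is $m_0$, with $e^{-\epsilon m_0}\le\frac12$, such that the following holds. If $m\ge m_0$ and two unit vectors $v,w$ at the same point have iterates satisfying $|w_m|\ge e^{-\epsilon m}|v_m|$, then some $\delta$-path goes from $v$ to a non zero multiple of $w_{m+1}$.

If the sine of the angle between $v_n$ and $w_n$ is at most $\delta$ for some $n\le m$, one jump suffices. Otherwise $|v_n+bw_n|\ge\delta\max(|v_n|,|bw_n|)$ for all $b$ and all $n\le m$. Then $u_0=v$ and $u_n=v_n+\delta(1+\delta^2)^{n-1}w_n$, $1\le n\le m$, form a $\delta$-path. For large $m$ the second summand of $u_m$ is longer than $\delta^{-2}|v_m|$, so a last jump removes $v_m$. This proves the claim.

Let $E_1,E_2,\dots$ be the Oseledets bundles, with exponents $\lambda_1<\lambda_2<\cdots$. Suppose $\lambda_j>\delta/4$. As $G_\mu$ carries an exponent at most $\delta/4$, we have $j\ge2$ and $E_{<j}\oplus E_{\ge j}$ is not dominated. Indeed, otherwise it would extend to $\supp\mu$ and $E_{\ge j}$ would contain $G_\mu$. So almost every $y$ has arbitrarily large iterates $f^n(y)$ with unit vectors $a\in E_{<j}$, $b\in E_{\ge j}$ such that $|Df^{m_0}a|\ge\frac12|Df^{m_0}b|$.

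If $n$ is large, the claim applies with $m=n-1$ to every unit vector $v\in E_{\le j}(y)$ and to the direction of $Df^{-n}b$. It takes $v$ to a multiple of $b$. A second application takes $b$ into $E_{<j}$. Repeating this, every vector reaches the sum of the bundles with exponent at most $\delta/4$, in a time depending only on $y$. From then on we multiply by $1-\delta$ at each step.
\end{proof}

We can now build the special norm. For $v\in T_yM$, write $|v|_k=|Df^{k\ell}(y)v|$. The maps $T_k$ will close the periodic orbit, and the vectors $v_k$ will be the displacement of the captured orbit from it.

\begin{lema}\label{window}
Let $\mu$ be ergodic with $\chi(\mu)\le\delta/4$. There is $c>0$ such that, given $\eta\in(0,\frac14)$ and $\kappa_0>0$, the following holds for almost every $y$ and every $N\ge N(y)$. There are a Euclidean norm $\|\cdot\|$ on $T_yM$ and linear maps $T_0=\id,\dots,T_N=0$ of norm at most $1$ such that, with $\sigma_k=\min_{\|v\|=1}|v|_k$:
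\begin{itemize}
\item[(i)] $\|v\|\le|v|_0\le e^{2\Lambda\ell N}\|v\|$;
\item[(ii)] $|(T_k-T_{k+1})v|_k\le\kappa_0\sigma_k\|v\|$;
\item[(iii)] if $\|w\|,\|w'\|\le1-\eta$, there are $v_0=w'-w,v_1,\dots,v_N$ with
\begin{gather*}
\|T_kw+v_k\|\le1-\eta/2,\qquad |v_N|_N\le e^{-cN},\\
|v_{k+1}-v_k|_k\le\theta_1\min(|v_k|_k,\eta\sigma_k).
\end{gather*}
\end{itemize}
\end{lema}

\begin{proof}
Choose $c$ so that $3c\le\delta\ell/2$ and the negative exponents of $f^\ell$ are less than $-3c$. Write $u=u^-+u^+$ according to the negative and the non negative exponents.

Say that $t$ is \emph{$C$-good} for $y$ if Lemma \ref{steer} holds at $f^{t\ell}(y)$ with constant $C$, and $|u^+|_t\le Ce^{c(k-t)}|u|_k$ for all $u$ and all $k\ge t$. By the theorems of Oseledets and Poincar\'e, almost every $y$ has some $C\ge1$ for which $0$ and infinitely many other times are $C$-good. Oseledets' theorem also gives, for large $N$,
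\begin{equation}\label{stable}
|u^-|_N\le e^{cN/2}e^{-3c(N-k)}|u|_k\qquad(0\le k\le N).
\end{equation}
Choose $n$ so that $\kappa=d/n$ and $\kappa'=2\kappa/\theta_1$ satisfy $\kappa\le\kappa_0$ and $C^2\kappa'\le\eta/4$. Below, $C',C''$ denote constants independent of $N$.

Let $I_1$ consist of the first $n$ good times and let $I_2=\{N-n,\dots,N-1\}$. Take a $\kappa$-balanced family on $I_1$ with $s_0=1$, and one on $I_2$ whose largest term is $e^{-2cN}$. Their sum defines $\|\cdot\|$ and the maps $T_k$. By \eqref{bal} we have $s_k\le\sigma_k$, (ii), and the first half of (i). The second half holds for large $N$ because $\Sigma\le C'e^{2\Lambda\ell N}S_0$.

For (iii), put $v_k=T_kv_0$ up to the first index $t$ such that $|v_t|_t<\kappa's_t$. Up to that index $T_kw+v_k=T_kw'$. For $k<t$ we have
\[
|v_{k+1}-v_k|_k\le2\kappa s_k=\theta_1\kappa's_k\le\theta_1\min(|v_k|_k,\eta\sigma_k).
\]
If there is no such $t$, then $v_N=0$ and we are done. If $t\in I_2$, keep $v_k=v_t$ for $k\ge t$. Then $\|v_k\|\le\kappa'\le\eta/2$ and $|v_N|_N\le C'e^{-2cN}$, as required.

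If $t\in I_1$, continue along the path of Lemma \ref{steer}. By \eqref{group},
\[
|v_{k+1}-v_k|_k\le\theta_1|v_k|_k,\qquad |v_k|_k\le C\kappa's_te^{-3c(k-t)}\qquad(k\ge t).
\]
In particular $|v_N|_N\le e^{-cN}$ for large $N$. It remains to show $|v_k|_k\le\eta\sigma_k/2$, which implies both $\|v_k\|\le\eta/2$ and the bound on the jumps. For any $u$, \eqref{bal} gives $\|u^+\|\le|u^+|_t/s_t$ and $\|u^-\|\le C'e^{2cN}|u^-|_N$. With \eqref{stable} we get
\[
\sigma_k^{-1}\le Ce^{c(k-t)}/s_t+C'e^{-cN/2}e^{3ck}.
\]
So $|v_k|_k/\sigma_k\le C^2\kappa'+C''e^{-cN/2}\le\eta/2$ for large $N$.
\end{proof}

The last lemma will show that a close return usually has an empty shell around it.

\begin{lema}\label{count}
For every $\eps>0$ there is $q\ge2$, depending only on $\eps$ and $d$, with the following property. Let $X'\subset X$ be finite subsets of a Euclidean space of dimension $d$, and let $R:X'\to(0,\infty)$. Assume that $\|x-x'\|\ge\min(R(x),R(x'))$ for distinct $x,x'\in X'$. Assume also that, for each $x\in X'$, the set $X$ meets all the shells
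\begin{equation}\label{shell}
\Big\{u:\ 1+\frac iq<\frac{\|u-x\|}{R(x)}<1+\frac{i+1}q\Big\},\qquad0\le i<q .
\end{equation}
Then $\#X'\le\eps\,\#X$.
\end{lema}

\begin{proof}
Take for $q$ a large power of $2$. For $s\in2^{\mathbb Z}$, let $n(s)$ be the number of dyadic cubes of side $s$ that meet $X$. Let $b(s)$ be the number of $x\in X'$ with $s\le R(x)<2s$.

For such an $x$, the even shells give $q/2$ points of $X$ within $4s$ of $x$, in distinct cubes of side $s'=2^{-d}s/q$. So some cube of side $s$ within $4s$ of $x$ contains at least $q/(2\cdot10^d)$ occupied cubes of side $s'$. The points counted by $b(s)$ are $s$-separated, so each cube arises from at most $C_d$ of them. Hence
\[
\Big(\frac q{2\cdot10^d}-1\Big)b(s)\le C_d\big(n(s')-n(s)\big).
\]
The sum over $s$ of the right side telescopes, and is at most $C_d(d+\log_2q)\#X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connect}]
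\emph{Step 1: constants.} Shrink $\V$ so that, for $g\in\V$, the derivative of $f^{-\ell}\circ g^\ell$ is $\theta_1/2$-close to the identity in small exponential charts. Choose $\chi_0\le\delta/4$ so that, for diffeomorphisms near $f$, Franks' lemma can multiply the derivative along a periodic orbit by $e^{-2\chi_0}$ without leaving $\V$.

Let $\mu$ and $Q$ be as in the statement. There are neighborhoods $\V'$ of $f$, $\mathcal M$ of $\mu$ and $U$ of $\supp\mu$ such that:
\begin{itemize}
\item[$(*)$] If $\gamma\subset U$ is a periodic orbit of $g_0\in\V'$ with measure in $\mathcal M$, then $\gamma$ is a hyperbolic sink for some $g\in\V$ which equals $g_0$ on $\gamma$ and outside any prescribed neighborhood of $\gamma$.
\end{itemize}
Indeed, a sequence of counterexamples would converge to $\mu$ and to $\supp\mu$, with periods tending to infinity. Theorem \ref{mix} would bring its largest exponents close to $\chi(\mu)\le\chi_0$, and Franks' lemma would then give sinks.

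Take $c$ from Lemma \ref{window} and put
\[
c'=\frac c{4\ell},\qquad\eps_1=\frac{c'}{2c'+\Lambda},\qquad\beta=\frac{c'}{4\Lambda+c'} .
\]
Choose $\eps>0$ with $4\eps+\eps/\eps_1<\beta$. Take $q$ from Lemma \ref{count} and put $\eta=1/(4q)$. Choose $\kappa_0\le\theta_1\eta/2$ with $\kappa_0/\eta$ small compared with the size of $\V'$. Finally, take $N$ so that $16e^{-cN/2}\le\eta$ and Lemma \ref{window} holds on a set $Y$ of measure greater than $1-\eps/2$. Put $L=\ell N$.

\medskip
\emph{Step 2: a tower.} Take a Rokhlin tower of height $L$ and measure greater than $1-\eps/2$, and intersect $Y$ with a suitable level. By regularity and Egorov's theorem we obtain a compact set $B\subset Y\cap\supp\mu$ such that:
\begin{itemize}
\item $B,\dots,f^{L-1}(B)$ are pairwise disjoint and $L\mu(B)>1-\eps$;
\item no point of $B$ is periodic or has an iterate in $Q$;
\item the empirical measures of the points of $B$ converge uniformly to $\mu$.
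\end{itemize}

Each $y_\alpha\in Y$ has a small convex neighborhood $W_\alpha$, identified with a subset of $T_{y_\alpha}M$ by the exponential map, with the following property for $0\le k\le N$. In the exponential chart at $f^{k\ell}(y_\alpha)$, the derivative of $\Psi_k=f^{k\ell}|_{W_\alpha}$ has the form $(\id+A)Df^{k\ell}(y_\alpha)$ with $\|A\|\le\theta_1/10$. Moreover $\Psi_k$ is $2$-bi-Lipschitz from $|\cdot|_k$ to the distance of $M$, and its image has diameter less than $r_0$. On $W_\alpha$ we use the objects $\|\cdot\|,|\cdot|_k,T_k,\sigma_k$ that Lemma \ref{window} gives at $y_\alpha$, omitting the index $\alpha$.

After slightly shrinking $B$, it is a finite disjoint union of compact sets $B_\alpha\subset W_\alpha$. Choose open sets $V_\alpha\supset B_\alpha$ with $\overline{V_\alpha}\subset W_\alpha$, such that the sets $f^t(\overline{V_\alpha})$, $0\le t<L$, are pairwise disjoint and miss $Q$. Put
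\[
V=\bigcup_\alpha V_\alpha,\qquad O=\bigcup_{0\le k<N}f^{k\ell}(V).
\]
Let $r^*>0$ be so small that the $\|\cdot\|$-balls of radius $3r^*$ around points of $B_\alpha$ lie in $V_\alpha$, and the Riemannian balls of radius $r^*$ around points of $V_\alpha$ lie in $W_\alpha$. Further smallness conditions on $r^*$, depending only on the data fixed so far, appear below.

\medskip
\emph{Step 3: choice of the return.} For an integer $T$ and $z\in V_\alpha$, define
\[
R(z)=\min\big(\{r^*\}\cup\{\|f^j(z)-z\|:\ 1\le j\le T,\ f^j(z)\in W_\alpha\}\big).
\]
We claim that, for large $T$, some $y\in B$ has the following four properties.
\begin{itemize}
\item[(A)] $R(y)<r^*$.
\item[(B)] One of the shells \eqref{shell} around $y$ contains no $f^j(y)$ with $1\le j\le T$.
\item[(C)] For every $i\ge1$, at most $\eps_1i$ of the points $y,\dots,f^{i-1}(y)$ lie outside $\bigcup_{0\le t<L}f^t(B)$.
\item[(D)] $R(f^i(y))\ge e^{-c'i}R(y)$ whenever $i\ge0$ and $f^i(y)\in V$.
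\end{itemize}

By recurrence, (A) fails on a subset of $B$ of measure at most $\eps/L$ when $T$ is large.

Let $B'\subset B$ be the set where (A) holds and (B) fails. Take a non periodic orbit segment of length $2T$. In each chart apply Lemma \ref{count}, with $X$ the points of the segment in $V_\alpha$ and $X'$ the points of its first half in $B'\cap B_\alpha$. The separation hypothesis follows from the definition of $R$. Integrating over the initial point gives $T\mu(B')\le2\eps T\mu(V)$, so $\mu(B')\le2\eps/L$.

By the maximal ergodic theorem, (C) fails on a subset of $M$ of measure at most $\eps/\eps_1$. If it fails at $y\in B$, then it fails at $f^t(y)$ for all $0\le t<L$. So it fails on a subset of $B$ of measure at most $\eps/(\eps_1L)$.

For (D) we argue as in Pliss' lemma \cite{Pl}. Let $S$ be the first return map to $V$ and $\tau\ge L$ the return time, so that $\int_V\tau\,d\mu=1$. Iterating the closest return of $z$ and using Lemma \ref{window}(i) gives
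\[
R(Sz)\le4e^{3\Lambda\tau(z)}R(z)\le e^{4\Lambda\tau(z)}R(z).
\]
By the fact recalled in Section 2, $\log R(S^nz)=o(n)$ almost everywhere. Hence
\[
\Phi(z)=\inf\{\log R(f^i(z))+c'i:\ i\ge0,\ f^i(z)\in V\}
\]
is finite almost everywhere. Let $P=\{\Phi=\log R\}$, which is the subset of $V$ where (D) holds. Off $P$ we have $\Phi\circ S-\Phi=-c'\tau$. On $P$ we have $\Phi\circ S-\Phi\le4\Lambda\tau$. This function has zero integral, so $\int_P\tau\,d\mu\ge\beta$. The function $\tau-L1_B$ is non negative on $V$ and its integral is less than $\eps$. Therefore $L\mu(P\cap B)\ge\beta-\eps$.

Since $\beta>4\eps+\eps/\eps_1$, the claim follows. Fix such a point $y\in B_\alpha$ and put $R=R(y)$. Let $\rho\in(R,2R]$ be the outer radius of the empty shell. Let $D$ and $D'$ be the open $\|\cdot\|$-balls around $y$ of radii $\rho$ and $(1-\eta)\rho$. Let $n\le T$ be the first return time of $y$ to $D$. Then
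\[
w=f^n(y)-y\qquad\text{satisfies}\qquad\|w\|\le(1-2\eta)\rho .
\]
As $B$ is compact and has no periodic point, $n$ is as large as we wish if $r^*$ is small.

\medskip
\emph{Step 4: the sink.} Put $p_k=y+T_kw$. By Lemma \ref{window}(ii), $|p_{k+1}-p_k|_k\le\kappa_0\sigma_k\rho$. Using a bump function, take a diffeomorphism $\varphi_k$ that sends $p_k$ to $p_{k+1}$, is supported in the open $|\cdot|_k$-ball of radius $\eta\rho\sigma_k$ around $p_k$, and moves no point by more than $\kappa_0\sigma_k\rho$ in that norm. Its support lies in $D'$, and its derivative is $O(\kappa_0/\eta)$-close to the identity for $|\cdot|_k$.

Let $g_0=f\circ\Psi_k\varphi_k\Psi_k^{-1}$ on $\Psi_k(D')$ for $0\le k<N$, and $g_0=f$ elsewhere. Then $g_0\in\V'$ if $r^*$ is small. The points $f^i(y)$ with $L\le i<n$ avoid $\bigcup_{0\le t<L}f^t(D)$. So $g_0$ has a periodic orbit $\gamma=(\gamma_i)$ of period $n$, with
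\[
\gamma_{k\ell}=\Psi_k(p_k)\quad(0\le k\le N),\qquad\gamma_i=f^i(y)\quad(L\le i\le n).
\]
It misses $Q$. For small $r^*$ it lies in $U$ and its measure lies in $\mathcal M$.

Call \emph{free ball} either $D$, with radius $r=\rho$, or the open $\|\cdot\|$-ball $D_i$ around $\gamma_i$ of radius
\[
r=r_i=\eta Re^{-c'i},\qquad\text{where }L\le i<n\text{ and }\gamma_i\in B .
\]
For each free ball and each $0\le k<N$, its image by $\Psi_k$ contains exactly one point of $\gamma$. For $D$ this is the choice of $n$. For $D_i$, note first that $D_i\cap D'=\emptyset$, since $\gamma_i\notin D$ and $r_i\le\eta\rho$. Next, suppose $f^j(y)\in D_i$ with $j\ne i$ and $0<j\le n$. Applying (D) at the earlier of the times $i,j$ gives $\|f^j(y)-f^i(y)\|\ge Re^{-c'i}>r_i$, which is absurd.

Since $y\in\supp\mu$, some $x\in Q$ has a forward iterate in $D'$. Let $f^m(x)$ be the first one. As $x$ is outside the tower, the earlier iterates avoid the sets $\Psi_k(D')$. So $x,\dots,f^m(x)$ is also a piece of orbit of $g_0$, and hence it misses $\gamma$.

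Now use $(*)$ to make $\gamma$ a sink of some $g\in\V$, by a perturbation whose support misses $Q$ and this piece of orbit. If $r^*$ and this support are small enough, then $O,\dots,g^{\ell-1}(O)$ are pairwise disjoint and their closures miss $Q$. Moreover, on each free ball, of radius $r$, the maps $\phi_k=\Psi_{k+1}^{-1}\circ g^\ell\circ\Psi_k$ satisfy
\begin{equation}\label{phi}
\phi_k-\id\text{ is $\theta_1$-Lipschitz for }|\cdot|_k,\qquad|\phi_k-\id|_k\le\theta_1\eta r\sigma_k .
\end{equation}
The first property comes from the choice of $\V$ and of the charts. The second holds for $g_0$ with a factor $\frac12$ to spare, and there are finitely many free balls.

\medskip
\emph{Step 5: crossing the tower.} Call a jump from $z$ to $z'$ \emph{admissible} if
\[
d(z,z')\le\tfrac\theta2\,d\big(z,\gamma\cup(M\setminus O)\big).
\]
Consider a free ball with center $o$ and radius $r$. Let $\Psi_k(p_k)$, $0\le k\le N$, be the corresponding points of $\gamma$; for $D_i$ we have $p_k=o$. Suppose that $u_k=p_k+v_k$ satisfy
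\begin{equation}\label{plan}
\|u_k-o\|\le(1-\eta/2)r,\qquad|v_{k+1}-v_k|_k\le\theta_1m_k,
\end{equation}
where $m_k=\min(|v_k|_k,\eta r\sigma_k)$. We claim that one goes from $\Psi_k(u_k)$ to $\Psi_{k+1}(u_{k+1})$ by an admissible jump followed by $g^\ell$.

Indeed, $\phi_k(p_k)=p_{k+1}$ and \eqref{phi} give $|u_{k+1}-\phi_k(u_k)|_k\le3\theta_1m_k$. The $|\cdot|_k$-ball of radius $\eta r\sigma_k/2$ around $u_k$ lies in the free ball. By the contraction principle it contains a point $u_k'$ with $\phi_k(u_k')=u_{k+1}$ and $|u_k'-u_k|_k\le4\theta_1m_k$. So the jump has size at most $8\theta_1m_k$. On the other hand, $\Psi_k(u_k)$ is at distance at least $m_k/4$ from $\gamma\cup(M\setminus O)$. This proves the claim.

We use it in two ways.
\begin{itemize}
\item In $D$, apply Lemma \ref{window}(iii), scaled by $\rho$, to $w$ and $w'=f^m(x)-y$. This takes $f^m(x)$, in $L$ iterates, to within $2\rho e^{-cN}$ of $\gamma_L$.
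\item In $D_i$, take a point $\gamma_i+v$ at distance $b\le r_i/4$ from $\gamma_i$, so that $2\|v\|\le4b\le r_i$. Apply Lemma \ref{window}(iii), scaled by $2\|v\|$, to $0$ and $v$. This takes the point, in $L$ iterates, to within $8be^{-cN}\le be^{-2c'L}$ of $\gamma_{i+L}$.
\end{itemize}
In both cases \eqref{plan} holds.

\medskip
\emph{Step 6: convergence to $\gamma$.} Start at a point within $a\le2\rho e^{-cN}$ of $\gamma_L$, and follow $\gamma$ up to time $n$. Whenever $\gamma_i\in B$, cross the tower as in the second item above. At all other times apply $g$, which multiplies distances by at most $e^\Lambda$. By (C), at any time $i\le n$ that is not in the middle of a crossing, the distance to $\gamma_i$ is at most
\[
a\,e^{-2c'(i-L-\eps_1i)}e^{\Lambda\eps_1i}=a\,e^{cN/2}e^{-c'i}\le4Re^{-cN/2}e^{-c'i}\le\tfrac14\eta Re^{-c'i}.
\]
So, by induction, each crossing is allowed when it is needed. The bound applies at time $n$, because $\gamma_n\in V$. After $L$ more iterates of $g$, the distance to $\gamma_L$ is at most $ae^{cN/2+\Lambda L-c'n}$. This is at most $a/2$ if $r^*$ was chosen small enough, since $n$ is then large.

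Repeating this, we get a pseudo-orbit of $g$ with admissible jumps that starts at $x$ and accumulates on $\gamma$. Once it is in the basin of $\gamma$, we stop jumping. Only finitely many non trivial jumps remain, and none is made from a point of $\gamma$.

Take a closed neighborhood $Z$ of $\gamma$ inside its basin, with $g(Z)\subset Z$, and put $O'=O\setminus g^{-\ell}(Z)$. If $Z$ is small enough, every non trivial jump satisfies $d(z,z')\le\theta\,d(z,M\setminus O')$. The sets $g^t(O')$, $0\le t<\ell$, miss $Z$ and $Q$. Lemma \ref{hayashi}, applied to $O'$, gives $h\in\U$ that equals $g$ near $Z\cup Q$ and sends $x$ into $Z$. So $x\in\B(h)\cap Q$, and $h=f$ near $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In both cases $H$ contains no sink. By a1), this gives $\chi(\mu)>0$ for periodic $\mu$.

In case (b), property a3) gives a neighborhood $\U$ of $f$ in which $x$ is never attracted by a hyperbolic sink. Apply Theorem \ref{connect} with $Q=\{x\}$. It shows that $\chi(\mu)>\chi_0$ for every non periodic ergodic measure on $\omega(x)$.

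In case (a), let $H$ be the class of the periodic orbit of $p$, and write $W^u(p)$ for the unstable manifold of that orbit. Lyapunov stability gives $W^u(p)\subset H$, so $W^u(p)$ misses $\B(f)$. By a3), this persists in a neighborhood $\U$ of $f$. Let $Q$ be a compact local unstable manifold of the orbit, with $f^{-1}(Q)\subset Q$. Its forward iterates are dense in $H$, and it is null for every non periodic ergodic measure. If $h=f$ near $Q$, then $Q$ lies in the unstable manifold of the orbit of $p$ for $h$. So Theorem \ref{connect} again gives $\chi(\mu)>\chi_0$ for every non periodic ergodic measure on $H$.
\end{proof}

\begin{thebibliography}{DGWY}

\bibitem[ABC]{ABC} F. Abdenur, C. Bonatti and S. Crovisier, Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms, \emph{Israel J. Math.} 183 (2011).

\bibitem[ABD]{ABD} F. Abdenur, C. Bonatti and L. D\'iaz, Non-wandering sets with non-empty interiors, \emph{Nonlinearity} 17 (2004).

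\bibitem[Ba]{Ba} F. Barthe, On a reverse form of the Brascamp--Lieb inequality, \emph{Invent. Math.} 134 (1998).

\bibitem[BB]{BB} J. Bochi and C. Bonatti, Perturbation of the Lyapunov spectra of periodic orbits, \emph{Proc. London Math. Soc.} 105 (2012).

\bibitem[BV]{BV} J. Bochi and M. Viana, The Lyapunov exponents of generic volume-preserving and symplectic maps, \emph{Ann. of Math.} 161 (2005).

\bibitem[B]{B} C. Bonatti, Towards a global view of dynamical systems, for the $C^1$-topology, \emph{Ergodic Theory Dynam. Systems} 31 (2011).

\bibitem[BC]{BC} C. Bonatti and S. Crovisier, R\'ecurrence et g\'en\'ericit\'e, \emph{Invent. Math.} 158 (2004).

\bibitem[BD]{BD} C. Bonatti and L. D\'iaz, On maximal transitive sets of generic diffeomorphisms, \emph{Publ. Math. IH\'ES} 96 (2002).

\bibitem[BDP]{BDP} C. Bonatti, L. D\'iaz and E. Pujals, A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources, \emph{Ann. of Math.} 158 (2003).

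\bibitem[BDV]{BDV} C. Bonatti, L. D\'iaz and M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Springer, 2005.

\bibitem[BGV]{BGV} C. Bonatti, N. Gourmelon and T. Vivier, Perturbations of the derivative along periodic orbits, \emph{Ergodic Theory Dynam. Systems} 26 (2006).

\bibitem[C]{C} S. Crovisier, Partial hyperbolicity far from homoclinic bifurcations, \emph{Adv. Math.} 226 (2011).

\bibitem[CSY]{CSY} S. Crovisier, M. Sambarino and D. Yang, Partial hyperbolicity and homoclinic tangencies, \emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem[DGWY]{DGWY} L. D\'iaz, K. Gelfert, X. Wang and J. Yang, Lyapunov spectrum of homoclinic classes, arXiv:2604.25063.

\bibitem[Fo]{Fo} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, \emph{J. Comput. System Sci.} 65 (2002).

\bibitem[Fr]{Fr} J. Franks, Necessary conditions for stability of diffeomorphisms, \emph{Trans. Amer. Math. Soc.} 158 (1971).

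\bibitem[H]{H} S. Hayashi, Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows, \emph{Ann. of Math.} 145 (1997).

\bibitem[MP]{MP} C. Morales and M. J. Pacifico, Lyapunov stability of $\omega$-limit sets, \emph{Discrete Contin. Dyn. Syst.} 8 (2002).

\bibitem[Pl]{Pl} V. Pliss, On a conjecture of Smale, \emph{Differ. Uravn.} 8 (1972).

\bibitem[Po]{Po} R. Potrie, Generic bi-Lyapunov stable homoclinic classes, \emph{Nonlinearity} 23 (2010).

\bibitem[PS]{PS} R. Potrie and M. Sambarino, Codimension one generic homoclinic classes with interior, arXiv:0806.3036.

\bibitem[PR]{PR} C. Pugh and C. Robinson, The $C^1$ closing lemma, including Hamiltonians, \emph{Ergodic Theory Dynam. Systems} 3 (1983).

\bibitem[W]{W} X. Wang, Hyperbolicity versus weak periodic orbits inside homoclinic classes, arXiv:1504.03153.

\end{thebibliography}

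\end{document}
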